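\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\BJ}{\mathrm{BJ}}
\newcommand{\EQ}{\mathrm{EQ}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{The limit laws of a random sum conditioned to be large}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
{\bf Abstract}. A random sum of positive IID variables is conditioned to exceed $x$, and $x\to\infty$. We show, with no regularity assumption, that the proportions of the summands can have only three kinds of limit law: the single big jump known from convolution equivalence, possibly mixed with a split into negligible parts; a split into equal parts; and the two-parameter Poisson--Dirichlet laws. Exceptions occur only when the sum has a slowly varying tail and the number of terms has infinite mean. The same list holds for Gibbs partitions with arbitrary weights. We give a necessary condition for a Poisson--Dirichlet limit and prove it sufficient in three cases. A version for two independent variables on the real line applies to all L\'evy processes.}

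\section{Introduction and main results}

Throughout, $\N=\{1,2,\dots\}$, ``increasing'' means nondecreasing, and $\delta_x$ is the unit mass at $x$. For a distribution $\mu$ on $\R$ we put $\bar\mu(x):=\mu((x,\infty))$ and $\widehat\mu(t):=\int e^{tx}\mu(dx)$, and $\mu^{k*}$ is its $k$-th convolution power. The relation $f(x)\sim g(x)$ means that $f(x)/g(x)\to1$ as $x\to\infty$. The class of functions regularly varying at infinity with index $\rho$ is $\RV(\rho)$. Finally, $(a)_k:=a(a+1)\cdots(a+k-1)$, and empty products equal $1$.

\begin{defn}
Let $\gamma\ge0$. A distribution $\mu$ with everywhere positive tail is {\it convolution equivalent}, written $\mu\in\mathcal S(\gamma)$, if $\widehat\mu(\gamma)<\infty$, $\bar\mu(x+a)\sim e^{-\gamma a}\bar\mu(x)$ for all $a\in\R$, and $\overline{\mu^{2*}}(x)\sim2\widehat\mu(\gamma)\bar\mu(x)$.
\end{defn}

\begin{defn}
Let $X,X_1,X_2,\dots$ be IID with distribution $\mu$ on $(0,\infty)$, and let $N$ be an independent variable with values in $\N\cup\{0\}$. Put $S_k:=X_1+\dots+X_k$ and $S:=S_N$. We always assume that $S$ is unbounded, and we set
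\begin{equation}\label{gamma}
\gamma:=\sup\{t\ge0:Ee^{tS}<\infty\}\in[0,\infty].
\end{equation}
Let $Q=(Q_1,Q_2,\dots)$ be the numbers $X_1/S,\dots,X_N/S$ in decreasing order, followed by zeros. It takes values in
$$\nabla:=\Big\{s=(s_1,s_2,\dots):s_1\ge s_2\ge\dots\ge0,\ \sum s_i\le1\Big\},$$
which is compact in the product topology. We say that $(\mu,N)$ has the {\it limit law} $\pi$ if $P(Q\in\cdot\mid S>x)\to\pi$ weakly as $x\to\infty$.
\end{defn}

\begin{defn}
The class $\T$ consists of the following laws on $\nabla$.

(i) $\BJ(q):=q\,\delta_{(1,0,0,\dots)}+(1-q)\,\delta_{(0,0,0,\dots)}$, where $0\le q\le1$.

(ii) $\EQ(k)$, the unit mass at $(1/k,\dots,1/k,0,\dots)$, where $k\ge2$.

(iii) The {\it Poisson--Dirichlet laws} $\PD(\alpha,\theta)$. For $0\le\alpha<1$ and $\theta>-\alpha$, this is the law of the ranked values of $Y_1,(1-Y_1)Y_2,(1-Y_1)(1-Y_2)Y_3,\dots$, where the $Y_i$ are independent with distributions $\mathrm{Beta}(1-\alpha,\theta+i\alpha)$. For $\alpha<0$ and $\theta=k|\alpha|$ with an integer $k\ge2$, it is the law of a ranked Dirichlet vector with $k$ parameters equal to $|\alpha|$.
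\end{defn}

\begin{defn}
Let $v_k,w_r\ge0$ for $k,r\in\N$, and put
$$Z_n:=\sum_{k\ge1}v_k\sum_{r_1+\dots+r_k=n}w_{r_1}\cdots w_{r_k}.$$
If $Z_n>0$, the {\it Gibbs partition} of $n$ takes the value $(r_1,\dots,r_k)$ with probability $v_kw_{r_1}\cdots w_{r_k}/Z_n$. The law on $\nabla$ of the ranked values of $r_i/n$ is denoted by $\pi_n$.
\end{defn}

The class $\mathcal S(\gamma)$ owes its role to the following theorem of Chover et al.\ \cite{cnw}; see also Embrechts and Goldie \cite{eg}.

\vspace{1ex}
{\bf Theorem A} {\it If $\mu\in\mathcal S(\gamma)$ and $E[(\widehat\mu(\gamma)+\ep)^N]<\infty$ for some $\ep>0$, then $P(S>x)\sim E[N\widehat\mu(\gamma)^{N-1}]\bar\mu(x)$.}
\vspace{1ex}

In this situation all summands but one stay bounded, so the limit law is $\BJ(1)$. Watanabe \cite{wa} disproved the conjecture of Embrechts and Goldie that $\mathcal S(\gamma)$ is closed under convolution roots. His example has an oscillating tail, yet its large sums still come from one big jump; see Remark 1.2. Thus the mechanism which makes a sum large is more robust than the tail asymptotics, and it is natural to classify the mechanisms themselves.

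Several others are known. Gamma-like tails are treated by Cline \cite{cl} and Cui et al.\ \cite{cui}, and Gaussian-like tails by Balkema et al.\ \cite{bkr93}. Lehtomaa \cite{le} gives sufficient conditions for a single big jump and for an equal split. The laws $\PD(0,\theta)$ govern the logarithmic structures of Arratia et al.\ \cite{abt}, and Stufler \cite{st} gives a phase diagram for Gibbs partitions under regular variation and related hypotheses. There are also exactly solvable examples, due to Kerov \cite{ke} and Pitman; see Chapters 1--3 of \cite{pi}.

\vspace{1ex}
{\bf Theorem B} {\it If $w_r=(1-\alpha)_{r-1}/r!$ and $v_j=\prod_{i=1}^{j-1}(\theta+i\alpha)/j!$, then $Z_n=(1+\theta)_{n-1}/n!$ and $\pi_n\to\PD(\alpha,\theta)$. If $w_r=1/r!$ and $v_j=\binom kj$, then $Z_n=k^n/n!$ and $\pi_n\to\EQ(k)$.}
\vspace{1ex}

All these results start from a regularity hypothesis and derive a limit. We go in the other direction and ask two questions. Which limits are possible when nothing is assumed? What regularity does the existence of a limit force? As far as we know, neither has been answered in this generality. Our first theorem settles the first question.

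\begin{thm}
Assume that $EN<\infty$ or that $P(S>x)$ is not slowly varying. If $(\mu,N)$ has a limit law, then this law belongs to $\T$. Conversely, every member of $\T$ is the limit law of such a pair.
\end{thm}

\begin{rem}
The assumption cannot be removed. In Sect.\ 3 we give a pair whose limit law lies outside $\T$.
\end{rem}

\begin{cor}
Suppose that $(\mu,N)$ has a limit law $\pi$.

(i) If $N=k\ge2$, then $\pi$ is $\BJ(1)$, $\EQ(k)$, or $\PD(-a,ka)$ with $a>0$.

(ii) If $N$ is Poisson, then $\pi$ is $\BJ(1)$, $\BJ(0)$, or $\PD(0,\theta)$ with $\theta>0$.

(iii) If $N$ is geometric, then $\pi$ is some $\BJ(q)$, or $\PD(\alpha,\alpha)$ with $0<\alpha<1$.
\end{cor}

For Gibbs partitions there is no exception, even when the generating series diverge.

\begin{thm}
Let $v_k,w_r\ge0$ be arbitrary weights such that $Z_n>0$ for infinitely many $n$. If $\pi_n$ converges as $n\to\infty$ through these $n$, then the limit belongs to $\T$.
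\end{thm}

Next, we answer the second question for the Poisson--Dirichlet laws. We call $\mu$ {\it non-lattice} if it is not concentrated on any set $a+h\mathbb Z$.

\begin{thm}
Let $(\alpha,\theta)$ be as in Definition 1.3. Assume that $\gamma>0$, or that $\limsup_{x\to\infty}P(S>Kx)/P(S>x)<1$ for some $K>1$. Then (a) $\Rightarrow$ (b) $\Rightarrow$ (c), where the three statements are as follows.

(a) The pair $(\mu,N)$ has the limit law $\PD(\alpha,\theta)$.

(b) For $m=2$ and $m=3$, $E[\sum_iQ_i^m\mid S>x]\to(1-\alpha)_{m-1}/(1+\theta)_{m-1}$.

(c) We have $\gamma<\infty$ and
$$E[Xe^{\gamma X};X\le x]\in\RV(1-\alpha),\qquad E[Se^{\gamma S};S\le x]\in\RV(1+\theta).$$
Moreover, (c) $\Rightarrow$ (a) in each of the following cases:

(i) $\gamma=0$;

(ii) $\gamma>0$ and $e^{\gamma x}\bar\mu(x)$ is regularly varying;

(iii) $\gamma>0$, $\alpha>0$, $\alpha+\theta>1$, and $\mu$ is non-lattice.
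\end{thm}

The geometric case includes the supremum of a random walk drifting to $-\infty$, whose summands are the ladder heights.

\begin{cor}
Let $P(N=k)=(1-c)c^k$ for $k\ge0$, and let $0<\gamma<\infty$. If the limit law is $\PD(\alpha,\alpha)$, then $c\widehat\mu(\gamma)=1$ and $E[e^{\gamma X};X>x]\in\RV(-\alpha)$. The converse holds if $1/2<\alpha<1$ and $\mu$ is non-lattice.
\end{cor}

Finally, two summands may be signed and may have different distributions.

\begin{thm}
Let $X$ and $Y$ be independent real random variables such that $S:=X+Y$ is unbounded above, and define $\gamma$ by \eqref{gamma}. Suppose that $P(X/S\in\cdot\mid S>x)$ converges weakly to a distribution $\pi$ on $\R$. Then $\pi$ is concentrated on $\{0,1\}$, or is a unit mass at a point of $(0,1)$, or is $\mathrm{Beta}(a,b)$ with $a,b>0$. In the last case, $0<\gamma<\infty$ and
$$E[e^{\gamma X};X\le x]\in\RV(a),\qquad E[e^{\gamma Y};Y\le x]\in\RV(b).$$
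\end{thm}

\begin{cor}
Let $\{\xi_t\}$ be a L\'evy process on $\R$ with L\'evy measure $\nu$, and let $S:=\xi_1$ be unbounded above. If $P(\xi_{1/2}/\xi_1\in\cdot\mid\xi_1>x)$ converges weakly, then the limit is $(\delta_0+\delta_1)/2$, $\delta_{1/2}$, or $\mathrm{Beta}(a,a)$ with $a>0$. In the last case, $0<\gamma<\infty$ and $\int_{(1,x]}ye^{\gamma y}\nu(dy)\sim2ax$.
\end{cor}

\begin{rem}
Let $X$ and $Y$ be independent with distribution $\mu$, and suppose that $\mu^{n*}\in\mathcal S(\gamma)$ for some $\gamma>0$ and $n\ge2$. Lemma 4.1 of \cite{wa} gives $\overline{\mu^{n*}}=O(\bar\mu)$ and
$$\lim_{A\to\infty}\limsup_{x\to\infty}P(X>A,Y>A,S>x)/\overline{\mu^{n*}}(x)=0.$$
Also $P(Y<-A,S>x)\le P(Y<-A)\bar\mu(x)$ and $P(S>x)\ge P(Y\ge0)\bar\mu(x)$. Hence $\min(X,Y)$ is tight given $S>x$, and the limit in Theorem 1.4 is $(\delta_0+\delta_1)/2$, whether or not $\mu\in\mathcal S(\gamma)$.
\end{rem}

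We do not determine the domains of attraction of $\BJ(q)$ and $\EQ(k)$. Outside cases (i)--(iii) of Theorem 1.3, we prove only that (c) is necessary.

The proofs use several earlier ideas. Exponential tilting turns the hypothesis into a product formula for moments. Such formulas were solved by Kerov \cite{ke} and by Gnedin and Pitman \cite{gp}, and Theorem 1.4 is an asymptotic counterpart of the characterization of the gamma laws by Lukacs \cite{lu}. Differential relations for moment generating functions are used in a similar way by Balkema et al.\ \cite{bkr99} and Fuchs et al.\ \cite{fjt}. When tilting cannot move the mass to infinity, we use submultiplicative weights in the manner of Rudin \cite{ru} and Foss and Korshunov \cite{fk}. Case (iii) of Theorem 1.3 follows the method of Garsia and Lamperti \cite{gl}.

Sect.\ 2 collects the tools. Theorems 1.1--1.4 and their corollaries are proved in Sect.\ 3--6, in this order.

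\section{Preliminaries}

Given $s\in\nabla$, attach independent labels to the integers $1,2,\dots$, label $i$ having probability $s_i$ and label $0$ having probability $1-\sum s_i$. Put two integers in the same block when they have the same nonzero label. For $\n=(n_1,\dots,n_j)\in\N^j$ with $m:=n_1+\dots+n_j$, let $\phi_\n(s)$ be the probability that $\{1,\dots,m\}$ is divided into a prescribed partition with block sizes $n_1,\dots,n_j$. Whenever $\n$ appears below, $j$ and $m$ have this meaning. For a law $\pi$ on $\nabla$, put $p(\n):=\int\phi_\n\,d\pi$. The numbers $p(\n)$ add up to $1$ over all partitions of $\{1,\dots,m\}$, and
\begin{equation}\label{add}
p(\n)=\sum_{l=1}^jp(n_1,\dots,n_l+1,\dots,n_j)+p(n_1,\dots,n_j,1).
\end{equation}
If $\sum s_i=1$, then $\phi_\n(s)=\sum s_{i_1}^{n_1}\cdots s_{i_j}^{n_j}$, summed over distinct indices. For all $s\in\nabla$ and $r\ge2$ we have $\phi_{(r)}(s)=\sum s_i^r$ and $\phi_{(r,1)}(s)=\sum s_i^r(1-s_i)$. In particular,
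\begin{equation}\label{bj}
p(2,1)=0\quad\mbox{if and only if}\quad\pi=\BJ(q)\mbox{ for some }q,
\end{equation}
and, for $0<\ep<1$,
\begin{equation}\label{mid}
\phi_{(2,1)}(s)\le\ep+\sum_is_i1_{\{\ep<s_i<1-\ep\}}.
\end{equation}

\begin{lem}[Kingman and Pitman; Theorems 2.2, 2.3 and 3.2 of \cite{pi}]
The function $p$ determines $\pi$, and weak convergence of laws on $\nabla$ is equivalent to pointwise convergence of the functions $p$. For $\PD(\alpha,\theta)$,
\begin{equation}\label{pd}
p(\n)=\frac{\prod_{i=1}^{j-1}(\theta+i\alpha)}{(1+\theta)_{m-1}}\prod_{l=1}^j(1-\alpha)_{n_l-1}.
\end{equation}
For $\EQ(k)$, $p(\n)=k(k-1)\cdots(k-j+1)/k^m$.
\end{lem}

For a measure $A$ on $[0,\infty)$, put $\widetilde A(x):=\int e^{-s/x}A(ds)$. We use this notation only when the integral is finite for all $x>0$.

\begin{lem}[Karamata; Theorems 1.7.1 and 1.7.2 of \cite{bgt}]
Let $U\in\RV(\rho)$ with $\rho>0$, and let $b\ge0$. Then $\widetilde A(x)/U(x)\to b$ if and only if $A([0,x])/U(x)\to b/\Gamma(1+\rho)$. If this holds with $b>0$, then $\int se^{-s/x}A(ds)\sim\rho x\widetilde A(x)$.
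\end{lem}

\begin{lem}
Let $S$ be a real random variable which is unbounded above, and let $\psi$ be a bounded random variable with $E[\psi\mid S>x]\to c$.

(i) For $\ep>0$ and all large $K$, every continuous increasing $w\ge0$ with $Ew(S)<\infty$ satisfies
$$|E[(\psi-c)w(S);S>K]|\le\ep E[w(S);S>K].$$

(ii) Let $m\ge0$, and write $S_+:=\max(S,0)$. Suppose that $\gamma=\infty$, or that $0<\gamma<\infty$ and $E[S_+^me^{\gamma S}]=\infty$. Then, as $t\uparrow\gamma$, the ratio $E[S_+^me^{tS};S\le K]/E[S_+^me^{tS}]$ tends to $0$ for every $K$, and
$$E[\psi S_+^me^{tS}]/E[S_+^me^{tS}]\to c.$$
\end{lem}

{\it Proof } Take $K$ such that $|E[\psi-c;S>y]|\le\ep P(S>y)$ for $y\ge K$. Assertion (i) follows from
$$w(S)1_{\{S>K\}}=w(K)1_{\{S>K\}}+\int_K^\infty1_{\{S>y\}}\,dw(y).$$
In (ii), for $K,t>0$, the numerator of the first ratio is at most $K^me^{tK}$. The denominator tends to infinity if $\gamma<\infty$, and it is always at least $(2K)^me^{2tK}P(S>2K)$. So this ratio tends to $0$, and the last claim follows from (i). \qed

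\begin{lem}
Let $\eta$ be a finite measure on $\R$ with $\int e^{\lambda s}\eta(ds)=\infty$ for all $\lambda>0$, and let $\delta,\ep\in(0,1)$. For all large $K$ there is a bounded continuous increasing function $h\ge1$ such that $h(x+y)\le h(x)h(y)$, $h(K)\le e$, and
$$\int_{s>K}h\,d\eta=\delta,\qquad\int_{s>\ep K}h\,d\eta\le2\delta.$$
\end{lem}

{\it Proof } Let $e\,\eta((\ep K,\infty))<\delta$, and put $h(s):=\exp(\min(s_+,T)/K)$. The integral $\int_{s>K}h\,d\eta$ is continuous in $T$, is less than $\delta$ at $T=0$, and tends to infinity with $T$. Choose $T$ so that it equals $\delta$. The integral over $(\ep K,K]$ is less than $\delta$, since $h\le e$ there. \qed

\medskip
The second half of the next proof is the argument of \cite{ke,gp}.

\begin{lem}
Let $\pi$ be a law on $\nabla$ with $p(2,1)>0$. Suppose that there are numbers $v_j\ge0$ and $w_r,c_m>0$, depending on a parameter, such that along some sequence of parameter values
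\begin{equation}\label{prod}
\frac{v_j\,w_{n_1}\cdots w_{n_j}}{c_m}\to p(\n)\quad\mbox{for every }\n.
\end{equation}
Then $\pi$ is one of the laws $\PD(\alpha,\theta)$ or $\EQ(k)$.
\end{lem}

{\it Proof } With positive $\pi$-probability we have $0<s_1<1$. Hence $p(r)>0$ and $p(r,1)>0$ for all $r\in\N$. Put $u:=c_2/c_1$, and replace $w_r$, $v_j$, $c_m$ by
$$\frac{w_r}{w_1u^{r-1}},\qquad\frac{v_jw_1^j}{c_1u^{j-1}},\qquad\frac{c_m}{c_1u^{m-1}}.$$
This leaves the left side of \eqref{prod} unchanged, and now $w_1=c_1=c_2=1$. Then $v_1\to1$, $v_2\to p(1,1)>0$ and $w_2\to p(2)>0$. The cases $\n=(m-1,1)$ and $\n=(m)$ of \eqref{prod} show by induction that $c_m$ and $w_m$ have finite positive limits for every $m$. The case $\n=(1,\dots,1)$ then shows that every $v_j$ has a finite limit. Denote the limits by the same letters, so that \eqref{prod} becomes an equality.

Put $d_r:=w_{r+1}/w_r>0$. If $v_j>0$, then \eqref{add} reads
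\begin{equation}\label{rec}
\frac{c_{m+1}}{c_m}=d_{n_1}+\dots+d_{n_j}+\frac{v_{j+1}}{v_j}.
\end{equation}
If $v_j=0$, then $v_{j+1}=0$ by \eqref{add}. Comparing $\n=(r+1,1)$ with $\n=(r,2)$ in \eqref{rec}, we find that $d_r=br-a$ for some $a$ and $b$. Here $b\ge0$, since $d_r>0$. Hence \eqref{rec} gives
$$\frac{c_{m+1}}{c_m}=bm-a+v_2,\qquad v_{j+1}=(v_2+(j-1)a)\,v_j.$$
If $a<0$, then $v_2+(k-1)a=0$ for some integer $k\ge2$, because no $v_j$ is negative. If $b>0$, put $\alpha:=a/b$ and $\theta:=(v_2-a)/b$. Then $\alpha<1$ and $\theta>-\alpha$, with $\theta=k|\alpha|$ when $\alpha<0$, and $p$ is given by \eqref{pd}. If $b=0$, then $a<0$ and $p(\n)=(k-1)\cdots(k-j+1)/k^{m-1}$. Lemma 2.1 completes the proof. \qed

\begin{lem}
In the setting of Definition 1.4, suppose that $\sum Z_nz^n<\infty$ for some $z>0$ and that $\pi_n\to\pi$. Then $\pi$ is the limit law of a pair $(\mu,N)$ with $EN<\infty$.
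\end{lem}

{\it Proof } After decreasing $z$, we may assume that $\sum nZ_nz^n<\infty$. Put $W:=\sum w_rz^r$. Then $\sum v_kW^k=\sum Z_nz^n$, so $W<\infty$. Let $P(X=r)=w_rz^r/W$, and let $P(N=k)$ be proportional to $v_kW^k$. Then $EN\le ES<\infty$, and the law of $Q$ given $S=n$ is $\pi_n$. The law of $Q$ given $S>x$ is a mixture of the $\pi_n$ with $n>x$, so it converges to $\pi$. \qed

\section{Proofs of Theorem 1.1 and its corollary}

Put $M(t):=\widehat\mu(t)$, $V(z):=Ez^N$ and $L(t):=Ee^{tS}=V(M(t))$. The variable $\phi_\n(Q)S^m$ is the sum of $X_{i_1}^{n_1}\cdots X_{i_j}^{n_j}$ over distinct indices $i_l\le N$. Hence, for $t<\gamma$,
\begin{equation}\label{pt}
p_t(\n):=\frac{E[\phi_\n(Q)S^me^{tS}]}{E[S^me^{tS}]}
=\frac{V^{(j)}(M(t))\,M^{(n_1)}(t)\cdots M^{(n_j)}(t)}{L^{(m)}(t)}.
\end{equation}
This has the form required in Lemma 2.5. To use it, we need tilting to move the mass to infinity. The first lemma treats the case where it does not.

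\begin{lem}
Suppose that $\gamma<\infty$ and $E[Se^{\gamma S}]<\infty$. If $E[\phi_{(2,1)}(Q)\mid S>x]$ converges to $c$, then $c=0$.
\end{lem}

{\it Proof } Fix $\delta,\ep\in(0,1)$. By \eqref{gamma}, Lemma 2.4 applies to the measure $\eta(ds):=se^{\gamma s}P(S\in ds)$. Take $K$ large, let $h$ be as in that lemma, and put $g(s):=e^{\gamma s}h(s)$ and $g_0(s):=g(s)1_{\{s>\ep K\}}$. Then
$$E[Sg(S);S>K]=\delta,\qquad E[Sg_0(S)]\le2\delta.$$
If $S>K$ and $\ep<X_i/S<1-\ep$, then $g(S)\le g_0(X_i)g_0(S-X_i)$. Since $g_0$ is increasing, we obtain
\begin{align*}
I&:=E\Big[Sg(S)\sum_iQ_i1_{\{\ep<Q_i<1-\ep\}};S>K\Big]\\
&\le\sum_kkP(N=k)\,E[Xg_0(X)]\,Eg_0(S_{k-1})\le E[Xg_0(X)]\,E[Ng_0(S)].
\end{align*}
For the first factor, $P(N\ge1)E[Xg_0(X)]\le E[Sg_0(S)]\le2\delta$. For the second, note that $EX<\infty$. Two increasing functions of $S_k$ are positively correlated, so $k\,EX\,Eg_0(S_k)\le E[S_kg_0(S_k)]$. Hence $EX\,E[Ng_0(S)]\le2\delta$. It follows that $I\le C\delta^2$, where $C:=4/(P(N\ge1)EX)$.

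By \eqref{mid} and (i) of Lemma 2.3 with $w(s)=s_+g(s)$, we have $c\le2\ep+C\delta$. Since $\ep$ and $\delta$ are arbitrary, $c=0$. \qed

\begin{lem}
Suppose that $\gamma=\infty$ or $E[Se^{\gamma S}]=\infty$. Fix $\n$, and suppose that $E[\phi_\n(Q)\mid S>x]\to c$.

(i) If $\gamma>0$, then $p_t(\n)\to c$ as $t\uparrow\gamma$.

(ii) Let $\gamma=0$, $K>1$ and $\delta>0$. Then $p_{-1/x}(\n)\to c$ as $x\to\infty$ through values satisfying $P(S>Kx)\le(1-\delta)P(S>x)$.
\end{lem}

{\it Proof } Assertion (i) is contained in Lemma 2.3. For (ii), put $w(s):=s^me^{-s/x}$ and $H(x):=E[\min(S,x)^m]$. Then $H(x)\to\infty$, since $ES=\infty$. We have
$$E[(\phi_\n(Q)-c)w(S)]=\int_0^\infty w'(y)\,E[\phi_\n(Q)-c;S>y]\,dy.$$
The integral over any fixed bounded interval is $O(1)$ as $x\to\infty$. Since $w$ is unimodal, $\int_0^s|w'(y)|\,dy\le2m^m\min(s,x)^m$, and so
$$\int_0^\infty|w'(y)|P(S>y)\,dy\le2m^mH(x).$$
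Therefore $E[(\phi_\n(Q)-c)w(S)]=o(H(x))$. For the values of $x$ under consideration, $P(S>x)\le\delta^{-1}P(x<S\le Kx)$. Hence
$$H(x)\le\delta^{-1}E[S^m;S\le Kx]\le\delta^{-1}e^KEw(S),$$
and (ii) follows. \qed

\begin{lem}
If $EN<\infty$ and $P(S>x)$ is slowly varying, then the limit law is $\BJ(1)$.
\end{lem}

{\it Proof } We have $1-L(-1/x)\sim EN\,(1-M(-1/x))$. By Corollary 8.1.7 of \cite{bgt}, it follows that $P(S>x)\sim EN\,\bar\mu(x)$. For $x>A$, let $D$ be the event that one summand exceeds $x$ and the others add up to at most $A$. Then
\begin{equation}\label{one}
P(D)=\bar\mu(x)\sum_kkP(N=k)P(S_{k-1}\le A).
\end{equation}
The last sum tends to $EN$ as $A\to\infty$, and $Q_1\ge1-A/x$ on $D$. This proves the lemma. \qed

\medskip
{\it Proof of Theorem 1.1 } Let $\pi$ be the limit law. If $p(2,1)=0$, then $\pi\in\T$ by \eqref{bj}. Suppose that $p(2,1)>0$. By Lemma 3.1, the first hypothesis of Lemma 3.2 holds. By Lemma 3.3 and our assumption, $P(S>x)$ is not slowly varying, so $\liminf P(S>2x)/P(S>x)<1$. Thus Lemma 3.2 provides a sequence $t_k\uparrow\gamma$ such that
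\begin{equation}\label{seq}
p_{t_k}(\n)\to p(\n)\quad\mbox{for every }\n.
\end{equation}
By \eqref{pt} and Lemma 2.5, $\pi\in\T$.

We turn to the converse. The laws $\PD(\alpha,\theta)$ and $\EQ(k)$ occur by Theorem B and Lemma 2.6. We obtain $\BJ(1)$ from $N=1$, and $\BJ(0)$ from $X=1$ and a geometric $N$. For $0<q<1$, let $P(N>x)\sim x^{-2}$, $EX=1$ and $\bar\mu(x)\sim bx^{-2}$, where $b>0$. It is known that then $P(S>x)\sim(1+bEN)x^{-2}$; see Sect.\ 4 of \cite{fay}. By \eqref{one}, the event $D$ accounts for the term $bEN\,x^{-2}$ as $A\to\infty$. Given $N>(1+\ep)x$, the strong law of large numbers shows that $S>x$ with probability tending to $1$ and that $Q_1\to0$ in probability. This event accounts for the term $x^{-2}$ as $\ep\to0$. So the limit law is $\BJ(q)$ with $q=bEN/(1+bEN)$, and $b$ is arbitrary. \qed

\medskip
{\it Proof of Remark 1.1 } Let $P(X=4^j)=2^{-j}$ and $P(N=2^i)=1/(i(i+1))$ for $i,j\in\N$. Given $N=2^i$, the numbers of summands equal to $4^{i+j}$, $j\in\mathbb Z$, converge jointly as $i\to\infty$ to independent Poisson variables with means $2^{-j}$. The summands not exceeding $4^{i+j}$ have expected total at most $2^{j+1}4^i$. Hence $S/4^i$ converges in law to a finite positive variable, and the law of $Q$ converges to some $\pi$. Under $\pi$ all coordinates are positive and their ratios are powers of $4$, so $\pi\notin\T$.

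Put $l:=\log_4x$. We have $P(S_{2^i}>x)\le2^iE\min(X/x,1)\le C2^{i-l}$. Therefore
$$P(S>x,\ \log_2N\le l+\sqrt l\,)=O(2^{-\sqrt l}+l^{-3/2})=o(1/l).$$
On the other hand, $P(\log_2N>l+\sqrt l\,)\sim1/l$, and $P(S_{2^i}>x)\to1$ uniformly in $i>l+\sqrt l$. Thus $\pi$ is the limit law of $(\mu,N)$. \qed

\medskip
{\it Proof of Corollary 1.1 } Suppose that $p(2,1)>0$. By \eqref{pt},
$$\frac{p_t(1,1,1)\,p_t(2)}{p_t(2,1)\,p_t(1,1)}=\frac{V'V'''}{(V'')^2}(M(t)).$$
The right side equals $(k-2)/(k-1)$, $1$ and $3/2$ in cases (i), (ii) and (iii), respectively. By \eqref{seq}, the left side tends along $t_k$ to $(\theta+2\alpha)/(\theta+\alpha)$ if $\pi=\PD(\alpha,\theta)$, and to $(k'-2)/(k'-1)$ if $\pi=\EQ(k')$. This gives the stated parameters.

Now let $\pi=\BJ(q)$. In case (i) we have $Q_1\ge1/k$, so $q=1$. In case (ii), mark each summand independently with probability $1/2$. The marked and the unmarked summands have independent totals. Given $S>x$, the share of the marked ones converges in law to $q(\delta_0+\delta_1)/2+(1-q)\delta_{1/2}$, since its variance given $Q$ is at most $Q_1/4$. Theorem 1.4, whose proof does not use this corollary, shows that $q\in\{0,1\}$. \qed

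\section{Proof of Theorem 1.2}

If $\sum Z_nz^n<\infty$ for some $z>0$, the theorem follows from Lemma 2.6 and Theorem 1.1. By \eqref{bj}, it remains to prove the following lemma.

\begin{lem}
If $\pi_n\to\pi$ and $p(2,1)>0$, then $Z_n$ grows at most exponentially.
\end{lem}

{\it Proof } Put $\ep:=p(2,1)/3$ and $y_n:=nZ_n$. Let $Y_l$ be the coefficient of $z^l$ in the formal series $\sum_kkv_k(\sum_rw_rz^r)^{k-1}$. In the Gibbs partition of $n$, the expected number of parts equal to $r$ is $w_rY_{n-r}/Z_n$. Hence $y_n=\sum_rrw_rY_{n-r}$, and \eqref{mid} shows that, for all large $n$,
$$\ep y_n\le\sum_{\ep n<r<(1-\ep)n}rw_rY_{n-r}.$$
This is trivially true when $Z_n=0$. Choose $r_0$ and $l_0$ with $w_{r_0}>0$ and $Y_{l_0}>0$, and put $d:=r_0+l_0$. Then $rw_rY_{l_0}\le y_{r+l_0}$ and $r_0w_{r_0}Y_l\le y_{l+r_0}$. So there are $C$ and $n_0$ such that, for $n>n_0$,
$$y_n\le C\sum_{\ep n<r<(1-\ep)n}y_{r+l_0}\,y_{n-r+r_0}.$$
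Enlarge $n_0$ so that, for $n>n_0$, all indices on the right lie strictly between $d$ and $n$, and $Cn(\ep n)^{-4}\le n^{-2}$. Choose $B\ge1$ such that $y_n\le B^{n-d}n^{-2}$ for $d<n\le n_0$. This bound extends to all $n>d$ by induction, since it gives
$$y_n\le Cn\,B^{(n+d)-2d}(\ep n)^{-4}\le B^{n-d}n^{-2}.$$
Thus the lemma, and with it Theorem 1.2, is proved. \qed

\section{Proofs of Theorem 1.3 and its corollary}

In this section $p$ is given by \eqref{pd}. When $\gamma<\infty$, we write $t=\gamma-1/x$ and define the measures
\begin{gather*}
W_r(dy):=y^re^{\gamma y}\mu(dy),\qquad C_m(ds):=s^me^{\gamma s}P(S\in ds),\\
A_\n(ds):=s^me^{\gamma s}E[\phi_\n(Q);S\in ds],\\
B_j:=\sum_{k\ge j}k(k-1)\cdots(k-j+1)P(N=k)\,W_0^{(k-j)*}.
\end{gather*}
As in \eqref{pt}, we have $\widetilde W_r(x)=M^{(r)}(t)$, $\widetilde C_m(x)=L^{(m)}(t)$, and
\begin{equation}\label{conv}
A_\n=W_{n_1}*\dots*W_{n_j}*B_j,\qquad\widetilde A_\n(x)=p_t(\n)\,\widetilde C_m(x).
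\end{equation}

\begin{lem}
Under (c), we have $\widetilde W_r\in\RV(r-\alpha)$ and $\widetilde C_m\in\RV(m+\theta)$ for $r,m\in\N$, and $p_t(\n)\to p(\n)$ as $t\uparrow\gamma$ for every $\n$.
\end{lem}

{\it Proof } Repeated use of Lemma 2.2 gives
$$\widetilde W_r(x)\sim(1-\alpha)_{r-1}x^{r-1}\widetilde W_1(x),\qquad\widetilde C_m(x)\sim(1+\theta)_{m-1}x^{m-1}\widetilde C_1(x).$$
Put $u_j(t):=V^{(j)}(M(t))M'(t)^j/(x^{j-1}L'(t))$. By \eqref{pt},
$$p_t(\n)=(1+o(1))\frac{u_j(t)}{(1+\theta)_{m-1}}\prod_l(1-\alpha)_{n_l-1}.$$
Both $p_t$ and $p$ add up to $1$ over the partitions of $\{1,\dots,m\}$, and exactly one of these has $m$ blocks. Hence induction on $m$ shows that $u_m(t)\to\prod_{i=1}^{m-1}(\theta+i\alpha)$. \qed

\medskip
For $0<\gamma<\infty$ and $x\in\R$, define
$$TA(x):=\int_{(x,\infty)}e^{-\gamma(s-x)}A(ds).$$
Then $TA(x)\le\widetilde A(1/\gamma)e^{\gamma x}$ and $T(A*B)(x)=\int TA(x-y)B(dy)$. Call $A$ {\it regular of index} $\rho>0$ if $TA\in\RV(\rho-1)$. Since $A((0,x])=\gamma\int_0^xTA(y)\,dy-TA(x)+TA(0)$, such a measure satisfies
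\begin{equation}\label{reg}
A([0,x])\sim\frac{\gamma x}{\rho}\,TA(x),\qquad TA(x)\sim\frac{\widetilde A(x)}{\gamma\,\Gamma(\rho)\,x}.
\end{equation}

\begin{lem}
Let $A$ be regular of index $\rho$, and let $\sigma>0$.

(i) If $B$ is regular of index $\sigma$, then $A*B$ is regular of index $\rho+\sigma$.

(ii) If $\rho>1$, $U\in\RV(\sigma)$ and $\widetilde B(x)/U(x)\to b\ge0$, then
$$\gamma\,\Gamma(\rho+\sigma)\,x\,T(A*B)(x)\big/\big(\widetilde A(x)U(x)\big)\to b.$$
\end{lem}

{\it Proof } For (i), write $T(A*B)(x)$ as
$$\int_{[0,x/2]}TA(x-y)B(dy)+\int_{[0,x/2]}TB(x-y)A(dy)+TA(x/2)\,TB(x/2).$$
By the uniform convergence theorem and \eqref{reg}, each integral is asymptotic to a positive multiple of $x\,TA(x)\,TB(x)$. The last term is of smaller order.

For (ii), Lemma 2.2 shows that the measures $B(x\,du)/U(x)$ converge vaguely on $[0,\infty)$ to $bu^{\sigma-1}du/\Gamma(\sigma)$. Since $\rho>1$, we have $TA(x-xu)/TA(x)\to(1-u)_+^{\rho-1}$ uniformly in $0\le u\le2$. The contribution of $y>2x$ to $T(A*B)(x)$ is $O(\int_{y>2x}e^{-\gamma y/2}B(dy))=o(1)$. Hence
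$$\frac{T(A*B)(x)}{TA(x)U(x)}\to\frac{b}{\Gamma(\sigma)}\int_0^1(1-u)^{\rho-1}u^{\sigma-1}du=\frac{b\,\Gamma(\rho)}{\Gamma(\rho+\sigma)},$$
and we conclude by \eqref{reg}. \qed

\begin{lem}
Assume (c). In case (ii) of Theorem 1.3, $W_r$ is regular of index $r-\alpha$ for $r\in\N$. In case (iii), $B_j$ is regular of index $\theta+j\alpha$ for $j\in\N$.
\end{lem}

{\it Proof } In case (ii), integration by parts gives $TW_r(x)=e^{\gamma x}E[X^r;X>x]\sim x^re^{\gamma x}\bar\mu(x)$. Comparing \eqref{reg} with Lemma 5.1 for a large $r$, we see that $e^{\gamma x}\bar\mu(x)$ has index $-1-\alpha$. This proves the first claim.

In case (iii), (c) implies that $\widehat\mu(\gamma)<\infty$ and that the distribution $\lambda:=W_0/\widehat\mu(\gamma)$ has a tail in $\RV(-\alpha)$. Put $n(x):=1/(1-\widetilde\lambda(x))\in\RV(\alpha)$, and define $a_k$ by $n(a_k)=k+1$, so that $a_k$ varies regularly with index $1/\alpha$. Stone's local limit theorem (see Sect.\ 8.4 of \cite{bgt}) states that, for each $h>0$,
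$$a_k\lambda^{k*}((x,x+h])-hf(x/a_k)\to0\quad\mbox{uniformly in }x\in\R,$$
where $f$ is the density of a positive stable law of index $\alpha$. Consequently
\begin{equation}\label{llt}
a_kT\lambda^{k*}(x)-f(x/a_k)/\gamma\to0\quad\mbox{uniformly in }x,
\end{equation}
and $\sup_x\lambda^{k*}((x,x+1])\le C/a_k$. For $s>x\ge2/\gamma$ we have $e^{-\gamma(s-x)}\le e^{1-s/x}e^{-\gamma(s-x)/2}$. Bound $e^{-s/x}$ by means of the first $\lfloor k/2\rfloor$ summands, and apply the last estimate to the others. This gives
\begin{equation}\label{dom}
T\lambda^{k*}(x)\le Ca_k^{-1}\widetilde\lambda(x)^{\lfloor k/2\rfloor}\le C'a_k^{-1}e^{-k/(2n(x))}.
\end{equation}

Write $B_j=\sum_kb_k\lambda^{k*}$, $b(y):=\sum_{k\le y}b_k$ and $\sigma:=\theta+j\alpha>1$. By \eqref{conv} with $\n=(1,\dots,1)$ and Lemma 5.1, the function $\widetilde B_j(x)=\sum b_k(1-1/n(x))^k$ belongs to $\RV(\sigma)$. So $b\in\RV(\sigma/\alpha)$ by Lemma 2.2. Let $n=n(x)$ and $0<\delta<1$. By \eqref{llt}, the terms with $\delta n<k\le n/\delta$ in $TB_j(x)=\sum b_kT\lambda^{k*}(x)$ have a sum asymptotic to
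$$\frac{b(n)}{\gamma x}\int_\delta^{1/\delta}u^{-1/\alpha}f(u^{-1/\alpha})\,d(u^{\sigma/\alpha}).$$
The sum $\sum_{1\le k\le n}b_k/a_k$ is of order $b(n)/x$ and varies regularly in $n$ with the positive index $(\sigma-1)/\alpha$. Hence, by \eqref{dom}, the remaining terms contribute at most $\ep(\delta)b(n)/x$ for large $x$, where $\ep(\delta)\to0$ as $\delta\to0$. Thus $TB_j(x)$ is asymptotic to a positive multiple of $b(n(x))/x\in\RV(\sigma-1)$. \qed

\medskip
{\it Proof of Theorem 1.3 } Lemma 2.1 shows that (a) implies (b). Assume (b). Since $\phi_{(1,1)}=1-\phi_{(2)}$ and $\phi_{(2,1)}=\phi_{(2)}-\phi_{(3)}$, we have $E[\phi_\n(Q)\mid S>x]\to p(\n)$ for $\n=(2),(1,1),(2,1)$. As $p(2,1)>0$, Lemma 3.1 shows that $L'(t)\to\infty$ as $t\uparrow\gamma$. By Lemma 3.2, $p_t(\n)\to p(\n)$ as $t\uparrow\gamma$ for these three $\n$. From \eqref{pt} we obtain
$$\Big(\frac{L'}{L''}\Big)'=1-\frac{L'L'''}{(L'')^2}=1-\frac{p_t(2)\,p_t(1,1)}{p_t(2,1)}\to-\frac1{1+\theta}.$$
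Since $L'/L''$ is positive, $\gamma$ is finite and $L'/L''$ has a limit at $\gamma$. This limit is $0$, because $\log L'\to\infty$. Hence, as $t\uparrow\gamma$,
$$(\gamma-t)\frac{L''(t)}{L'(t)}\to1+\theta,\qquad(\gamma-t)\frac{M''(t)}{M'(t)}=(\gamma-t)\,p_t(2)\frac{L''(t)}{L'(t)}\to1-\alpha.$$
Thus $\widetilde C_1\in\RV(1+\theta)$ and $\widetilde W_1\in\RV(1-\alpha)$, and (c) follows from Lemma 2.2.

Conversely, assume (c). In case (i), put $F(x):=C_m([0,x])$ and $G(x):=A_\n([0,x])-p(\n)F(x)$. By \eqref{conv} and Lemmas 5.1 and 2.2, $F\in\RV(m+\theta)$ and $G=o(F)$. Integration by parts gives
\begin{align*}
E[\phi_\n(Q)-p(\n);S>x]&=-x^{-m}G(x)+m\int_x^\infty s^{-m-1}G(s)\,ds\\
&=o\big(P(S>x)+x^{-m}F(x)\big).
\end{align*}
Moreover, $(2^{m+\theta}-1)F(x)\sim F(2x)-F(x)\le(2x)^mP(S>x)$. So the last expression is $o(P(S>x))$, and (a) holds by Lemma 2.1.

In cases (ii) and (iii), let $m\ge2$ satisfy $m(1-\alpha)>1$. We claim that, for every $\n$ with sum $m$, we can write $A_\n=A*B$ with $A$ regular of an index $\rho\in(1,m+\theta)$. By \eqref{conv}, Lemma 5.3 and (i) of Lemma 5.2, the following choices work:
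\begin{center}
\begin{tabular}{lll}
case (ii), $\alpha<0$: & $A=W_{n_1}$, & $\rho=n_1-\alpha$;\\
case (ii), $\alpha\ge0$: & $A=W_{n_1}*\dots*W_{n_j}$, & $\rho=m-j\alpha$;\\
case (iii): & $A=B_j$, & $\rho=\theta+j\alpha$.
\end{tabular}
\end{center}
Apply (ii) of Lemma 5.2 with $U=\widetilde C_m/\widetilde A$, for which $\widetilde B(x)/U(x)=p_t(\n)\to p(\n)$. It yields
$$\gamma\,\Gamma(m+\theta)\,x\,e^{\gamma x}E[\phi_\n(Q)S^m;S>x]\big/\widetilde C_m(x)\to p(\n).$$
Summing over the partitions of $\{1,\dots,m\}$, we see that $e^{\gamma x}E[S^m;S>x]$ is regularly varying and that
$$E[\phi_\n(Q)S^m;S>x]\big/E[S^m;S>x]\to p(\n).$$
The first fact gives $E[S^m;S>(1+\ep)x]=o(E[S^m;S>x])$ for every $\ep>0$. So $S^m$ may be replaced by $x^m$ in the last ratio, and $E[\phi_\n(Q)\mid S>x]\to p(\n)$. This holds for all large $m$, hence for all $m$ by \eqref{add}. Thus (a) holds. \qed

\medskip
{\it Proof of Corollary 1.2 } Here $L'=c(1-c)M'/(1-cM)^2$. If (c) holds with $\theta=\alpha$, then $L'/M'\to\infty$ as $t\uparrow\gamma$, so $c\widehat\mu(\gamma)=1$. For $0<\alpha<1$, the condition on $X$ in (c) is equivalent to $E[e^{\gamma X};X>x]\in\RV(-\alpha)$, by Karamata's theorem. Conversely, these two properties give $1-cM(\gamma-1/x)\in\RV(-\alpha)$ and hence $\widetilde C_1\in\RV(1+\alpha)$. So (c) holds, and case (iii) applies when $\alpha>1/2$ and $\mu$ is non-lattice. \qed

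\section{Proofs of Theorem 1.4 and its corollary}

In this section $X$, $Y$ and $\pi$ are as in Theorem 1.4. We put $U:=X/S$ on $\{S>0\}$ and $U:=0$ otherwise.

\begin{lem}
If $\gamma<\infty$ and $Ee^{\gamma S}<\infty$, then $\pi$ is concentrated on $\{0,1\}$.
\end{lem}

{\it Proof } Put $\psi(u):=\min(|u|,|1-u|,1)$ and fix $\delta,\ep\in(0,1)$. Choose $c>0$ with $P(X>-c)\ge1/2$ and $P(Y>-c)\ge1/2$. Let $K\ge2c/\ep$ be large, and let $h$ be given by Lemma 2.4 for $\eta(ds)=e^{\gamma s}P(S\in ds)$, with $\ep/2$ in place of $\ep$. Put $g(s):=e^{\gamma s}h(s)$. On $\{X>\ep K,Y>-c\}$ we have $S>\ep K/2$ and $g(X)\le g(c)g(S)$. Hence
$$E[g(X);X>\ep K]\le C\delta,\qquad C:=4e^{\gamma c+1},$$
and the same bound holds for $Y$.

If $S>K$ and $\psi(U)>\ep$, then $|X|>\ep K$ and $|Y|>\ep K$. When both variables are positive, we use $g(S)\le g(X)g(Y)$. When $Y$ is negative, we use $g(S)\le g(X)$, and symmetrically when $X$ is negative. This gives
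$$E[\psi(U)g(S);S>K]\le\ep\delta+C^2\delta^2+C\delta\big(P(X<-\ep K)+P(Y<-\ep K)\big).$$
Since $E[g(S);S>K]=\delta$, (i) of Lemma 2.3 yields $\int\psi\,d\pi\le2\ep+C^2\delta$ as $K\to\infty$. Therefore $\int\psi\,d\pi=0$. \qed

\medskip
{\it Proof of Theorem 1.4 } By Lemma 6.1, we may assume that $\gamma=\infty$ or $Ee^{\gamma S}=\infty$; in particular, $\gamma>0$. Let $E_t$ denote expectation under the probability $P_t$ with density $e^{tS}/Ee^{tS}$, and let $t\uparrow\gamma$. Under $P_t$ the variables $X$ and $Y$ are independent, and their laws increase stochastically with $t$. Hence the sum $\zeta$ of their negative parts has bounded moments of all orders as $t\uparrow\gamma$. By Lemma 2.3, $S\to\infty$ in $P_t$-probability, and
\begin{equation}\label{tilt}
E_t[\psi(U)S_+^m]/E_tS_+^m\to\int\psi\,d\pi
\end{equation}
for all $m\ge0$ and all bounded continuous $\psi$.

Let $U^*$ be the point of $[0,1]$ nearest to $U$. We have $|U-U^*|\le\zeta/S$ on $\{S>0\}$, so \eqref{tilt} with $m=0$ shows that $\pi$ is concentrated on $[0,1]$. Moreover, $|X_+-U^*S_+|\le\zeta$ and $|Y_+-(1-U^*)S_+|\le\zeta$. Hence, for $i+j=m\ge1$,
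$$\big|X_+^iY_+^j-(U^*)^i(1-U^*)^jS_+^m\big|\le m\zeta(S_++\zeta)^{m-1}.$$
By H\"older's inequality, the right side has expectation $o(E_tS_+^m)$. Put
$$f_i:=\frac{E_tX_+^i}{(E_tS_+)^i},\qquad g_j:=\frac{E_tY_+^j}{(E_tS_+)^j},\qquad c_m:=\frac{E_tS_+^m}{(E_tS_+)^m}.$$
Then \eqref{tilt} and independence give
\begin{equation}\label{pair}
\frac{f_ig_j}{c_{i+j}}\to\pi_{i,j}:=\int u^i(1-u)^j\,\pi(du).
\end{equation}

Suppose that $\pi((0,1))>0$, so that all $\pi_{i,j}$ are positive. We have $f_0=g_0=c_0=c_1=1$. Using in turn the pairs $(m,0)$, $(0,m)$ and $(m,1)$ in \eqref{pair}, we see by induction that all $f_m$, $g_m$, $c_m$ have finite positive limits. Denote the limits by the same letters. The identity $\pi_{i,j}=\pi_{i+1,j}+\pi_{i,j+1}$ becomes
$$\frac{c_{i+j+1}}{c_{i+j}}=\frac{f_{i+1}}{f_i}+\frac{g_{j+1}}{g_j}.$$
So there is $\beta\ge0$ with $f_{i+1}/f_i=f_1+\beta i$, $g_{j+1}/g_j=g_1+\beta j$ and $c_{m+1}/c_m=1+\beta m$. The $i$-th moment of $\pi$ is therefore $\prod_{l<i}(f_1+\beta l)/(1+\beta l)$. If $\beta=0$, then $\pi=\delta_{f_1}$. If $\beta>0$, then $\pi=\mathrm{Beta}(a,b)$ with $a=f_1/\beta$ and $b=g_1/\beta$.

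In the last case, put $\kappa(t):=\log Ee^{tX}$. Then $\kappa'(t)=E_tX\to\infty$, and
$$(1/\kappa')'=1-E_tX^2/(E_tX)^2\to1-f_2/f_1^2=-1/a.$$
It follows that $\gamma<\infty$ and
\begin{equation}\label{kappa}
(\gamma-t)\kappa'(t)\to a\quad\mbox{as }t\uparrow\gamma.
\end{equation}
Thus $Ee^{(\gamma-1/x)X}\in\RV(a)$. The negative values of $X$ contribute a bounded amount, so Lemma 2.2 gives $E[e^{\gamma X};X\le x]\in\RV(a)$. The same argument applies to $Y$. \qed

\medskip
{\it Proof of Corollary 1.3 } Apply Theorem 1.4 to $X=\xi_{1/2}$ and $Y=\xi_1-\xi_{1/2}$. The limit is symmetric about $1/2$, which leaves the three stated possibilities. In the last case, the L\'evy--Khintchine formula gives $2\kappa'(t)=\int_{y>1}ye^{ty}\nu(dy)+O(1)$ as $t\uparrow\gamma$. Now use \eqref{kappa} and Lemma 2.2. \qed

\end{document}
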